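\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\ch}{ch}
\newcommand{\ft}{\mathfrak t}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\numberwithin{equation}{section}
\title{Critical exponents of basic oscillatory elements\\ in simple Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An element of Lusztig's totally nonnegative semigroup in a split simple
group is basic oscillatory if its cell is indexed by two Coxeter elements.
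We determine the critical exponent of every such element $g$, in every Lie
type. If $r$ is the least positive integer for which $g^r$ is totally
positive, then $g^t$ is totally positive for all real $t>r-1$, and is not
totally nonnegative for $t$ just below $r-1$. When the Weyl group contains
$-1$, the threshold is $h/2-1$, where $h$ is the Coxeter number; in type
$E_8$ it is $14$. The exponents preserving total nonnegativity on the cell
of $g$ form $\mathbb Z_{\ge0}\cup[r-1,\infty)$. These results rest on a
positivity theorem for the Kirillov--Reshetikhin characters of simply laced
types. Interpolated to real level $k$, they are positive on the positive
torus for all $k>-1$ and have a simple zero at $k=-1$. The proof is uniform
and uses an explicit differential identity for the $Q$-system. It also gives
the largest real zero of the Hilbert polynomials of the fundamental Schubert
varieties in affine Grassmannians. For the whole totally positive semigroup
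we obtain a finite upper bound and a lower bound that we conjecture to be
exact.
\end{abstract}

\section{Introduction}

A real square matrix is totally nonnegative when it has no negative minor,
and totally positive when every minor is positive. It is oscillatory when it
is totally nonnegative and has a totally positive power. Both positivity
properties pass to products, but they can be lost in noninteger powers.
Johnson and Walch \cite{JW} showed that in each order $n$ there is a finite
critical exponent beyond which real powers preserve total positivity, and
they used tridiagonal matrices to bound it below by $n-2$. Xie \cite{X}
recently proved that it equals $n-2$, and that $A^t$ is totally positive for
every oscillatory $A$ of order $n$ and every $t>n-2$. The real threshold is
thus one less than the Gantmacher--Krein bound $n-1$ for integer powers.

Lusztig \cite{L} defined totally nonnegative and totally positive elements in
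every split reductive group $G$. Fomin and Zelevinsky \cite{FZ2} carried the
theory of oscillatory matrices over to this setting. They computed the least
integer $m(G)$ such that $g^{m(G)}$ is totally positive for all oscillatory
$g$. The worst case occurs in the smallest oscillatory cells, which are
indexed by pairs of Coxeter elements. For $SL_n$ the members of these cells
are the basic oscillatory matrices, whose integer exponents were studied in
\cite{FL,ZM}. The tridiagonal oscillatory matrices form one such cell. The
question is whether the real threshold is again one less than the integer
exponent, in each of these cells and in each type.

The proof in \cite{X} uses adjugate matrices to write corner minors as
positive sums of generalized Vandermonde determinants. No such expansion is
known in a general group, even on a Coxeter cell. There the corner minors of
$g^t$ solve the $Q$-system of Kirillov and Reshetikhin \cite{KR}. The relation
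between this recurrence and Coxeter cells is due to Gekhtman, Shapiro and
Vainshtein \cite{GSV} in type $A$ and to Williams \cite{W} in general. At
large integers $t$ the minors are multiples of characters, and so are
positive. Between the integers they are sums with mixed signs, which reduce to
Weyl's formula only at minuscule nodes. For the central node of $D_4$, the
value of the character at the identity is
\[
 \frac{(k+1)(k+2)^2(k+3)^2(k+4)^2(k+5)(2k^2+12k+15)}{43200}
\]
at level $k$, and this polynomial already has irrational zeros.

We answer the question for every basic oscillatory element of every split
simple group. The main step is an explicit formula for the derivative of the
solution of the $Q$-system along the gradient of the adjoint character. At the
largest level where positivity could fail, all surviving terms of the formula
have one sign, and this contradicts minimality of the zero. The formula is a
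master symmetry in the sense of integrable lattices. Such symmetries are known
for the relativistic Toda lattice of type $A$ \cite{OFZR} and for the Toda
lattices of classical types \cite{D}.

We do not determine the critical exponent of the whole semigroup outside type
$A$. For it we prove only finiteness and the lower bound $m(G)-1$.

\section{Real powers and the main results}\label{mainsec}

Throughout, $G$ is the group of real points of a simply connected split simple
algebraic group with a fixed pinning. We write $I$ for the set of nodes of its
Dynkin diagram, $i\sim j$ for adjacency, $W$ for the Weyl group, $w_0$ for its
longest element, and $h$ for the Coxeter number. The simple roots and
fundamental weights are $\alpha_i$ and $\omega_i$, and
$w_0\omega_i=-\omega_{i^*}$. Let $\ft$ be the Lie algebra of the split torus,
$U^\pm$ the maximal unipotent subgroups, and $E_i(s)\in U^+$, $F_i(s)\in U^-$
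the simple root subgroups. The antiautomorphism $g\mapsto g^T$ fixes the torus
and exchanges $E_i(s)$ with $F_i(s)$.

For a reduced word $w=s_{i_1}\cdots s_{i_p}$, let $U_w^+$ be the set of
products $E_{i_1}(\tau_1)\cdots E_{i_p}(\tau_p)$ with all $\tau_q>0$. Define
$U_w^-$ in the same way from the $F_i$. The totally nonnegative semigroup
$G_{\ge0}$ is the disjoint union of the cells
\[
 G^{u,v}_{>0}=U_u^-\exp(\ft)\,U_v^+\qquad(u,v\in W),
\]
and the totally positive semigroup is $G_{>0}=G^{w_0,w_0}_{>0}$.

Each $g\in G_{>0}$ is conjugate to an element of $\exp(\ft)$, and $G_{>0}$ is
dense in $G_{\ge0}$. Hence every $g\in G_{\ge0}$ has positive eigenvalues in a
faithful representation, and its principal logarithm lies in the Lie algebra
of $G$. We put $g^t=\exp(t\log g)$. This is continuous in $(g,t)$, and it
commutes with conjugation and with transposition.

\subsection{Basic oscillatory elements}

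\begin{definition}
An element $g\in G_{\ge0}$ is oscillatory if $g^k\in G_{>0}$ for some positive
integer $k$, and $r(g)$ is the least such $k$. It is basic oscillatory if
$g\in G^{u,v}_{>0}$ for Coxeter elements $u$ and $v$.
\end{definition}

Basic oscillatory elements are oscillatory, and $r(g)$ depends only on the
cell of $g$. The maximum $m(G)$ of $r(g)$ over all oscillatory elements is
attained at a basic one \cite[Theorems 3.4 and 3.5]{FZ2}. Its values are
\[
\begin{array}{c|ccccccccc}
 G&A_l&B_l,\,C_l&D_l\ (l\text{ even})&D_l\ (l\text{ odd})&E_6&E_7&E_8&F_4&G_2\\
 \hline
 m(G)&l&l&l-1&l&8&9&15&6&3
\end{array}
\]
If $w_0=-1$, then $r(g)=h/2$ for every basic oscillatory $g$.

\begin{theorem}\label{main}
Let $g\in G$ be basic oscillatory. Then $g^t\in G_{>0}$ for every real
$t>r(g)-1$. For all $t<r(g)-1$ sufficiently close to $r(g)-1$, the element
$g^t$ is not in $G_{\ge0}$.
\end{theorem}

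For matrices, the case $r(g)=n-1$ is contained in
\cite[Theorem~2.1 and Section~5]{X}. The theorem lowers the threshold $n-2$ to
its exact value on all other basic cells of $SL_n$, the least value being
$\lceil n/2\rceil-1$.

\begin{corollary}\label{sets}
Let $u,v$ be Coxeter elements, and let $r$ be the value of $r(g)$ on
$G^{u,v}_{>0}$. The real exponents $t$ such that $g^t\in G_{\ge0}$ for all
$g\in G^{u,v}_{>0}$ form the set
\[
 \mathbb Z_{\ge0}\cup[r-1,\infty).
\]
Those such that $g^t\in G_{>0}$ for all $g\in G^{u,v}_{>0}$ form the interval
$(r-1,\infty)$.
\end{corollary}

\subsection{Characters at real level}

Suppose that $G$ is simply laced. We identify $\ft$ with its dual so that
$\ip\alpha\alpha=2$ for all roots, and we put $\rho=\sum_i\omega_i$. Let
$W^{(i)}_k$ be the Kirillov--Reshetikhin module of node $i$ and level
$k\in\mathbb Z_{\ge0}$, regarded as a representation of $G$. By an exponential
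polynomial we mean a finite sum of functions $p(k)e^{ck}$, with $p$ a real
polynomial and $c$ real. A nonzero exponential polynomial has finitely many
real zeros.

\begin{theorem}\label{reallevel}
Let $G$ be simply laced, $i\in I$ and $a\in\ft$. The sequence
$\ch W^{(i)}_k(\exp a)$, $k\ge0$, extends to a unique exponential polynomial
$k\mapsto Q^{(i)}_k(a)$. It has the following properties.
\begin{enumerate}
\item $Q^{(i)}_k(a)>0$ for every real $k>-1$.
\item $Q^{(i)}_k(a)$ has a simple zero at $k=-1$.
\item If $-2<k<-1$, then $Q^{(i)}_k(L\rho)<0$ for all sufficiently large $L$.
\end{enumerate}
\end{theorem}

Let $X_i$ be the Schubert variety in the affine Grassmannian of the adjoint
group attached to the $i$th fundamental coweight, and let $\mathcal L$ be the
line bundle of level one.

\begin{corollary}\label{consequences}
Let $G$ be simply laced.
\begin{enumerate}
\item The largest real zero of the Hilbert polynomial of $(X_i,\mathcal L)$ is
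$-1$, and it is simple.
\item There are positive functions $c_i$ on $\ft$ such that
$a=\sum_i c_i(a)\nabla\log Q^{(i)}_1(a)$.
\end{enumerate}
\end{corollary}

The characters $Q^{(i)}_1$ are coordinates on the open dominant chamber, and
part (2) says that $|a|^2$ has a positive partial derivative in each of them.
In type $A$ they are the elementary symmetric functions of the eigenvalues.
Part (2) is then the differential form of the sum of squared logarithms
inequality of Borisov, Neff, Sra and Thiel \cite{BNST}.

\subsection{The whole semigroup}

Let $\gamma(G)$ be the infimum of the numbers $\gamma$ such that
$g^t\in G_{>0}$ for all $g\in G_{>0}$ and $t>\gamma$. Let $N_i$ be the number of
distinct weights of the $i$th fundamental representation.

\begin{proposition}\label{whole}
For every $G$ one has $m(G)-1\le\gamma(G)\le2\sum_iN_i$.
\end{proposition}

\subsection{Corner minors and standard facts}

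We use the following results of Lusztig \cite[Sections 2 and 4, Theorems 5.6
and 8.9]{L}. The set $G_{\ge0}$ is closed in $G$. The set $G_{>0}$ is open in
$G$, and $U^+_{w_0}$ is open in $U^+$. A product of two cells is the cell
indexed by the Demazure products of their indices; in particular
$G_{>0}G_{\ge0}\subseteq G_{>0}$. Every $g\in G_{>0}$ is regular semisimple, and
\begin{equation}\label{borel}
 n^{-1}gn\in\exp(\ft)\,U^+\quad\text{for some }n\in U^-_{w_0}.
\end{equation}

The generalized minors $\Delta_{u\omega_i,v\omega_i}$ of \cite{FZ1} are
nonnegative on $G_{\ge0}$. Put $\Delta_i=\Delta_{\omega_i,w_0\omega_i}$. The
corner minors of $g$ are the numbers $\Delta_i(g)$ and $\Delta_i(g^T)$. An
element of $G_{\ge0}$ lies in $G_{>0}$ exactly when its corner minors are all
positive \cite[Section 3]{FZ2}. Since $G_{>0}$ is open and $G_{\ge0}$ is closed,
this has the following consequence, used for matrices in \cite{X}.

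\begin{lemma}\label{path}
If a path in $G$ meets $G_{>0}$ and no corner minor vanishes on it, then the
path lies in $G_{>0}$.
\end{lemma}

For $x\in G$, $n,n'\in U^-$ and $a,a'\in\ft$, one has
\begin{equation}\label{rules}
\begin{gathered}
 \Delta_i\bigl(n\exp(a)\,x\,\exp(a')n'\bigr)
   =e^{\omega_i(a)-\omega_{i^*}(a')}\Delta_i(x),\\
 \Delta_i(E_j(s)x)=\Delta_i(x)\quad(j\ne i),\qquad
 \Delta_i(xE_j(s))=\Delta_i(x)\quad(j\ne i^*).
\end{gathered}
\end{equation}
By the first rule, whether $\Delta_i$ vanishes at a point of $G^{u,v}_{>0}$
depends only on $v$. It is positive for $v=w_0$. The function
$P(s,s')=\Delta_i(E_i(s)\,x\,E_{i^*}(s'))$ is affine in each variable. Its four
coefficients are the minors with first index $\omega_i$ or $s_i\omega_i$ and
second index $w_0\omega_i$ or $w_0s_i\omega_i$. In particular
\begin{equation}\label{monotone}
 \Delta_i(E_j(s)x)\ge\Delta_i(x)\qquad(x\in G_{\ge0},\ s\ge0,\ j\in I).
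\end{equation}
For simply laced $G$, the determinantal identity \cite[Theorem 1.17]{FZ1} for
these four minors reads
\begin{equation}\label{jacobiid}
 P(1,0)P(0,1)-P(0,0)P(1,1)=\prod_{j\sim i}\Delta_j(x).
\end{equation}

Finally, let $G$ be simply laced. The weight $k\omega_i$ has multiplicity one
in $W^{(i)}_k$, and all other weights are lower. Nakajima
\cite[Theorem 1.1]{N} proved that the characters satisfy the $Q$-system
\begin{equation}\label{Qsystem}
 \bigl(Q^{(i)}_k\bigr)^2=Q^{(i)}_{k+1}Q^{(i)}_{k-1}+\prod_{j\sim i}Q^{(j)}_k
\end{equation}
for integers $k\ge1$. The modules are affine Demazure modules \cite{FoL}, so
$\dim W^{(i)}_k=\dim H^0(X_i,\mathcal L^k)$. This dimension grows polynomially
in $k$.

The group is simply laced in Sections \ref{cornersec}--\ref{possec}.
Section~\ref{cornersec} identifies the corner minors of real powers with the
functions $Q^{(i)}_k$. Section~\ref{idsec} proves the differential identity,
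and Section~\ref{possec} deduces Theorem~\ref{reallevel}. The results on real
powers, in all types, are proved in Section~\ref{powersec}.

\section{Corner minors and the \texorpdfstring{$Q$}{Q}-system}\label{cornersec}

We first construct the functions $Q^{(i)}_k$ from a triangular element, and
then identify them with characters. Fix a Coxeter element
$c=s_{i_1}\cdots s_{i_l}$, and for $a\in\ft$ and $t\in\mathbb R$ put
\[
 E=E_{i_1}(1)\cdots E_{i_l}(1),\qquad b=b(a)=\exp(a)E,\qquad
 D_i(t)=\Delta_i(b^t).
\]
The function $D_i$ is real analytic in $(a,t)$ and is an exponential polynomial
in $t$. For integers $k\ge0$ it satisfies $D_i(k)\ge0$, and
\eqref{rules} and \eqref{monotone} give
\begin{equation}\label{growth}
 D_i(k+1)\ge e^{\ip{\omega_i}a}D_i(k).
\end{equation}
Let $m_i=m_i(c)$ be the least integer $k\ge0$ with $D_i(k)>0$. It exists because
$b$ has a power in $\exp(\ft)U^+_{w_0}$. It is independent of $a$, and
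$m_i\ge1$. These integers are studied combinatorially in \cite{YZ}. Define
\begin{equation}\label{Qdef}
 Q^{(i)}_k(a)=D_i(k+m_i)/D_i(m_i)\qquad(k\in\mathbb R).
\end{equation}
Then $Q^{(i)}_{-1}=0$, $Q^{(i)}_0=1$, and $Q^{(i)}_k>0$ for integers $k\ge0$.

\begin{lemma}\label{recurrence}
The functions \eqref{Qdef} satisfy \eqref{Qsystem} for every real $k$.
\end{lemma}

\begin{proof}
Write $E=E'E_i(1)E''=\tilde E'E_{i^*}(1)\tilde E''$, and apply \eqref{jacobiid}
to $x=E''b^{t-1}\exp(a)\tilde E'$. Put $A=e^{-\ip{\omega_i}a}$ and
$A'=e^{-\ip{\omega_{i^*}}a}$. By \eqref{rules},
\[
 P(1,1)=AD_i(t+1),\quad P(0,1)=D_i(t),\quad
 P(1,0)=AA'D_i(t),\quad P(0,0)=A'D_i(t-1).
\]
For $j\sim i$, let $\varepsilon_{ij}$ be $1$ if $i$ precedes $j$ in $c$, and $0$
otherwise. In $\Delta_j(x)$ the factor $E''$ can be replaced by $E$ if
$\varepsilon_{ij}=1$, and deleted otherwise. The same holds for $\tilde E'$ with
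$\varepsilon_{j^*i^*}$. Hence
\begin{equation}\label{Drec}
 D_i(t)^2-D_i(t+1)D_i(t-1)=C_i\prod_{j\sim i}D_j(t+\sigma_{ij}),\qquad
 \sigma_{ij}=\varepsilon_{ij}+\varepsilon_{j^*i^*}-1,
\end{equation}
where $C_i>0$ is independent of $t$. At $t=m_i$ the left side is
$D_i(m_i)^2>0$, and $m_i+\sigma_{ij}\ge0$. Therefore $m_i+\sigma_{ij}\ge m_j$.
Since $\sigma_{ji}=-\sigma_{ij}$, equality holds. Now divide \eqref{Drec} at
$t=k+m_i$ by \eqref{Drec} at $t=m_i$.
\end{proof}

Whenever all $Q^{(i)}_k(a)$ are positive, put
\begin{equation}\label{variables}
 y_k=\sum_i\log Q^{(i)}_k\;\alpha_i\in\ft,\qquad
 z_i(k)=e^{-\ip{\alpha_i}{y_k}},\qquad x_i(k)=1-z_i(k).
\end{equation}
Thus $y_0=0$, and \eqref{Qsystem} says that
\begin{equation}\label{xQ}
 x_i(k)=Q^{(i)}_{k+1}Q^{(i)}_{k-1}\big/\bigl(Q^{(i)}_k\bigr)^2.
\end{equation}
When $y_{k-1}$, $y_k$ and $y_{k+1}$ are defined, this becomes
\begin{equation}\label{motion}
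 y_{k+1}-2y_k+y_{k-1}=\sum_i\log x_i(k)\;\alpha_i.
\end{equation}
A derivative $\eta_k$ of $y_k$ with respect to $a$ or $k$ satisfies the
linearized equation
\begin{equation}\label{linear}
 \eta_{k+1}-2\eta_k+\eta_{k-1}
   =\sum_i\frac{z_i(k)}{x_i(k)}\ip{\alpha_i}{\eta_k}\,\alpha_i.
\end{equation}

\begin{lemma}\label{large}
For every compact $K\subset\ft$ there is $k_1$ such that $Q^{(i)}_k(a)>0$ for
$a\in K$, $i\in I$ and all real $k\ge k_1$. On the open dominant chamber there
is an analytic function $\zeta$ such that
\begin{equation}\label{asymptotic}
 y_k=ka+\zeta(a)+O(e^{-\delta k})\qquad(k\to\infty)
\end{equation}
for some $\delta=\delta(a)>0$. This expansion may be differentiated in $a$ and
in $k$.
\end{lemma}

\begin{proof}
The semigroup $\exp(\ft)U^+_{w_0}$ is open in $\exp(\ft)U^+$, and it contains
$b(a)^m$ for a positive integer $m$ independent of $a$. By compactness it
contains $b(a)^t$ for $a\in K$ and $t$ in some interval $[m,m+\epsilon]$. Sums
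of numbers in this interval cover a half-line, which proves the first
assertion.

For $a$ in the open chamber, $b=n\exp(a)n^{-1}$ with $n\in U^+$ analytic in $a$.
So $D_i(t)=\sum_\mu C_\mu(a)e^{t\ip\mu a}$, with analytic coefficients, where
$\mu$ runs over the weights of the $i$th fundamental representation. The
largest exponent belongs to $\mu=\omega_i$ alone, and its coefficient is
positive by \eqref{growth}. Take logarithms and use
$\sum_i\ip{\omega_i}a\alpha_i=a$.
\end{proof}

\begin{lemma}\label{convex}
Let $\eta_0,\eta_1,\ldots\in\ft$ satisfy $\eta_0=0$, $\eta_k=o(k)$ and
$\ip{\eta_k}{\eta_{k+1}-2\eta_k+\eta_{k-1}}\ge0$ for $k\ge1$. Then all $\eta_k$
vanish.
\end{lemma}

\begin{proof}
The Cauchy--Schwarz inequality gives $2|\eta_k|\le|\eta_{k+1}|+|\eta_{k-1}|$. A
nonnegative convex sequence that starts at zero and is $o(k)$ is zero.
\end{proof}

\begin{proposition}\label{characters}
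For integers $k\ge0$ one has $Q^{(i)}_k(a)=\ch W^{(i)}_k(\exp a)$. In particular,
the functions \eqref{Qdef} are those of Theorem~\ref{reallevel}, and they do not
depend on $c$.
\end{proposition}

\begin{proof}
Let $a$ lie in the open dominant chamber, and form $y'_k$ from the characters
as in \eqref{variables}. Then $y'_0=0$, and $y'_k$ satisfies \eqref{motion} for
$k\ge1$. The description of the weights and the polynomial growth of the
dimensions give $y'_k=ka+o(k)$. The function $\log(1-e^{-s})$ is increasing for
$s>0$, so Lemma~\ref{convex} applies to $y_k-y'_k$. Analyticity extends the
equality to all $a$. An exponential polynomial is determined by its values at
the nonnegative integers.
\end{proof}

\begin{lemma}\label{reduction}
Let $g\in G^{u,v}_{>0}$, with $u$ and $v$ Coxeter elements. There are $a\in\ft$
and constants $C_i>0$ such that
\[
 \Delta_i(g^t)=C_i\,Q^{(i)}_{t-m_i(v)}(a)\qquad(i\in I,\ t\in\mathbb R).
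\]
\end{lemma}

\begin{proof}
Apply \eqref{borel} to a totally positive power of $g$. This power is regular
semisimple, so its centralizer is a maximal torus of the Borel subgroup in
\eqref{borel}. Hence $b'=n^{-1}gn$ lies in the standard Borel subgroup. The
product $nb'=gn$ lies in $G^{w_0,v}_{>0}$, and uniqueness of the Gauss
decomposition gives $b'\in\exp(\ft)U_v^+$. Conjugation by an element of
$\exp(\ft)$ carries $b'$ to some $b(a)$ with $c=v$. Now use \eqref{rules} and
\eqref{Qdef}.
\end{proof}

\section{A differential identity for the \texorpdfstring{$Q$}{Q}-system}\label{idsec}

Let $\Phi$ be the set of roots and $\theta$ the highest root. Put
\[
 \chi(a)=\sum_{\mu\in\Phi}e^{\ip\mu a},\qquad
 X(a)=\nabla\chi(a)=\sum_{\mu\in\Phi}e^{\ip\mu a}\mu,
\]
and let $\partial_X$ denote the derivative along $X$. We shall express
$\partial_Xy_k$ through $y_k$ and $y_{k+1}$ alone.

\subsection{Shifts attached to the roots}

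For $\mu\in\Phi$, let $w_\mu$ be the shortest element of $W$ with
$w_\mu\theta=\mu$. Define
\[
 \ell(\mu)=\begin{cases}w_\mu\rho-\rho,&\mu>0,\\
                        w_\mu\rho-\rho+\mu,&\mu<0,\end{cases}
 \qquad \lambda_k(\mu)=k\mu+\ell(\mu).
\]
On a root, and on the vectors $\ell(\mu)$ and $\lambda_k(\mu)$, a subscript $i$
denotes the pairing with $\alpha_i$. For $i\sim j$ we write
$\alpha_{ij}=\alpha_i+\alpha_j$.

\begin{lemma}\label{shifts}
The following hold for all $\mu\in\Phi$ and $i\in I$.
\begin{enumerate}
\item $\ell(\theta)=0$. If $\mu_i=0$, then $\ell(\mu)_i=0$. If $\mu_i>0$, then
$\ell(\mu)_i\ge0$.
\item If $\mu_i=1$, then
$\ell(\mu-\alpha_i)=\ell(\mu)-(\ell(\mu)_i+1)\alpha_i$.
\item $\ell(\alpha_i)_i=h-2$, and $\ell(-\beta)=\ell(\beta)-h\beta$ for
$\beta=\alpha_i$ and for $\beta=\alpha_{ij}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The number $\ip{w_\mu\rho}{\alpha_i}$ is the height of $w_\mu^{-1}\alpha_i$. By
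Deodhar's lemma \cite[Lemma 2.1.2]{GP}, this root is simple if $\mu_i=0$, while
$w_{s_i\mu}=s_iw_\mu$ if $\mu_i\ne0$. If $\mu_i>0$, the root pairs positively
with $\theta$ and so is positive. This proves (1).

If $\mu_i=1$, the roots $\mu$ and $s_i\mu=\mu-\alpha_i$ have the same sign. In
either case, substituting
$s_iw_\mu\rho=w_\mu\rho-\ip{w_\mu\rho}{\alpha_i}\alpha_i$ in the definition
gives (2).

For every root $\beta$ one has $\ip{w_\beta\rho}\beta=\ip\rho\theta=h-1$, which
gives $\ell(\alpha_i)_i=h-2$. For the roots in (3) one has
$w_{-\beta}=s_\beta w_\beta$. For $\beta=\alpha_{ij}$ this follows from the
chain $\alpha_{ij},\alpha_j,-\alpha_j,-\alpha_{ij}$ and $s_\beta=s_is_js_i$.
Hence $w_{-\beta}\rho=w_\beta\rho-(h-1)\beta$, and (3) follows.
\end{proof}

For $i\sim j$ put $d_{ij}=\ell(\alpha_{ij})_i+1$, so that
$\ell(\alpha_j)=\ell(\alpha_{ij})-d_{ij}\alpha_i$. Put also
\[
 \kappa_i=\ell(\alpha_i)-\tfrac h2\alpha_i,\qquad
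 \kappa_{ij}=\ell(\alpha_i)+\ell(\alpha_j)-\ell(\alpha_{ij})
            =\ell(\alpha_{ij})-d_{ij}\alpha_i-d_{ji}\alpha_j.
\]
For $z=(z_i)_{i\in I}$ define
\[
 R(z)=-4\rho-2\sum_iz_i\kappa_i+\sum_{\{i,j\}:\,i\sim j}z_iz_j\kappa_{ij},
 \qquad
 S_i(z)=-4+\sum_{j\sim i}(2d_{ij}+2-h)z_j.
\]
Then
\begin{equation}\label{Rfactor}
 \ip{\alpha_i}{R(z)}=(1-z_i)S_i(z).
\end{equation}
Indeed, Lemma~\ref{shifts} gives $\ip{\alpha_i}{\kappa_i}=-2$, and for $j\sim i$
it gives
\[
 \ip{\alpha_i}{\kappa_j}=\tfrac h2-d_{ij}-1,\qquad
 \ip{\alpha_i}{\kappa_{ij}}=h-2-2d_{ij}.
\]
All other pairings vanish. For $\kappa_j$ this is part (1) of the lemma. If $i$
is not an end of the edge $\{j,j'\}$, then one end, say $j'$, is not adjacent to
$i$. So $\kappa_{jj'}=\ell(\alpha_{j'})-d_{j'j}\alpha_{j'}$ is orthogonal to
$\alpha_i$.

\subsection{A solution of the linearized equation}

Write $[s]_+=\max(s,0)$. Whenever $y_k$ and $y_{k+1}$ are defined, put
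\begin{equation}\label{Jdef}
 M_\mu(k)=e^{\ip\mu{y_{k+1}-y_k}}\prod_ix_i(k)^{[-\mu_i]_+},\qquad
 J_k=\sum_{\mu\in\Phi}M_\mu(k)\,\lambda_k(\mu)+R(z(k)).
\end{equation}
The $M_\mu$ are modelled on the terms of the $q$-Toda limit of Macdonald's
operator for the highest root \cite{M}. The vectors $\ell(\mu)$ are modelled on
the spectral shifts in $q$-characters \cite{FR}. No result from those theories
is used.

\begin{lemma}\label{solution}
One has $J_0=0$, and $J_k$ satisfies \eqref{linear} for all integers $k\ge1$.
\end{lemma}

\begin{proof}
At $k=0$ all $x_i$ vanish. Thus $R=0$ by \eqref{Rfactor}, and $M_\mu=0$ unless
$\mu$ is dominant. The only dominant root is $\theta$, and
$\lambda_0(\theta)=0$. So $J_0=0$.

Put
\[
 P_k=\sum_\mu M_\mu(k)\,\mu,\qquad
 A_k^\pm=\sum_i\alpha_i\sum_{\pm\mu_i>0}
     \lambda_k(\mu)_i\,\frac{z_i(k)}{x_i(k)}M_\mu(k).
\]
Fix $k$, and abbreviate $e^\mu=e^{\ip\mu{y_{k+1}-y_k}}$, $z_i=z_i(k)$ and
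$\tilde z_i=z_i(k+1)=z_ie^{-\alpha_i}$. We claim the two formulas
\begin{align}
 J_{k+1}-J_k&=P_k+A^-_k+\sum_iz_i\alpha_i
   \Bigl(-(2k+h+2)+\sum_{j\sim i}(k+1+d_{ij})z_j\Bigr)&&(k\ge1),\label{forward}\\
 J_{k+1}-J_k&=P_{k+1}-A^+_{k+1}+\sum_i\tilde z_i\alpha_i
   \Bigl(-(2k+h)+\sum_{j\sim i}(k+h-d_{ij})\tilde z_j\Bigr)&&(k\ge0).\label{backward}
\end{align}
They prove the lemma. Subtracting \eqref{backward} at $k-1$ from
\eqref{forward} at $k$ gives
\[
 J_{k+1}-2J_k+J_{k-1}=A_k^++A_k^-+\sum_iz_iS_i(z)\alpha_i.
\]
This is the right side of \eqref{linear}, by \eqref{Rfactor} and because
$\lambda_k(\mu)_i=0$ when $\mu_i=0$.

To prove the claim, use \eqref{motion} at $k+1$ to write
\begin{equation}\label{twoforms}
 M_\nu(k)=e^\nu\prod_i(1-z_i)^{[-\nu_i]_+},\qquad
 M_\mu(k+1)=e^\mu\prod_i(1-\tilde z_i)^{[\mu_i]_+}.
\end{equation}
We expand these products and compare coefficients of the monomials in the $z_i$
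and $e^{\pm\alpha_i}$.

Let $T$ be a possibly empty set of mutually nonadjacent nodes, and put
$\alpha_T=\sum_{i\in T}\alpha_i$ and $z_T=\prod_{i\in T}z_i$. The map
$\nu\mapsto\mu=\nu+\alpha_T$ is a bijection from the roots with $\nu_i=-1$ on
$T$ to the roots with $\mu_i=1$ on $T$. For such a pair, the term
$(-1)^{|T|}z_Te^\nu$ occurs once in $M_\nu(k)$ and once in $M_\mu(k+1)$. Its
coefficient in $J_{k+1}-J_k$ is $\lambda_{k+1}(\mu)-\lambda_k(\nu)$.
Lemma~\ref{shifts}(2) gives
\[
 \ell(\mu)-\ell(\nu)=\sum_{i\in T}(\ell(\mu)_i+1)\alpha_i
                    =-\sum_{i\in T}(\ell(\nu)_i+1)\alpha_i,
\]
and therefore
\[
 \lambda_{k+1}(\mu)-\lambda_k(\nu)
 =\nu-\sum_{i\in T}\lambda_k(\nu)_i\,\alpha_i
 =\mu+\sum_{i\in T}\lambda_{k+1}(\mu)_i\,\alpha_i.
\]
The last two expressions are the coefficients of the same term in $P_k+A_k^-$
and in $P_{k+1}-A^+_{k+1}$.

Two roots have pairing $2$ only if they are equal. So $\mu_i=2$ forces
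$\mu=\alpha_i$, and $\mu_i,\mu_j>0$ with $i\sim j$ forces $\mu=\alpha_{ij}$. These
roots have no other positive coordinates. The constant term of $R$ cancels in
$J_{k+1}-J_k$. Five kinds of monomials remain, and their coefficients in
$J_{k+1}-J_k$ are as follows:
\[
\begin{array}{c|l}
 z_i&2\kappa_i-2\lambda_{k+1}(\alpha_i)=-(2k+h+2)\alpha_i\\[1mm]
 z_iz_j&\lambda_{k+1}(\alpha_{ij})-\kappa_{ij}
        =(k+1+d_{ij})\alpha_i+(k+1+d_{ji})\alpha_j\\[1mm]
 z_i\tilde z_i&\lambda_{k+1}(\alpha_i)-\lambda_k(-\alpha_i)
        =(2k+h+1)\alpha_i\\[1mm]
 \tilde z_i&2\lambda_k(-\alpha_i)-2\kappa_i=-(2k+h)\alpha_i\\[1mm]
 \tilde z_i\tilde z_j&\kappa_{ij}-\lambda_k(-\alpha_{ij})
        =(k+h-d_{ij})\alpha_i+(k+h-d_{ji})\alpha_j
\end{array}
\]
Here $i\sim j$, and we used Lemma~\ref{shifts}(3).

In \eqref{forward}, the first two rows are the explicit sum. The last three
come from the terms $\nu=-\alpha_i$ and $\nu=-\alpha_{ij}$ of $P_k+A_k^-$, since
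\[
 \lambda_k(-\alpha_i)_i=-(2k+h+2),\qquad
 \lambda_k(-\alpha_{ij})_i=-(k+h+1-d_{ij}).
\]
In \eqref{backward}, the last two rows are the explicit sum. The first three
come from the terms $\mu=\alpha_i$ and $\mu=\alpha_{ij}$ of $P_{k+1}-A^+_{k+1}$,
since
\[
 \lambda_{k+1}(\alpha_i)_i=2k+h,\qquad
 \lambda_{k+1}(\alpha_{ij})_i=k+d_{ij}.
\]
All coefficients therefore agree.
\end{proof}

\begin{theorem}\label{identity}
Let $k\in\mathbb R$ and $a\in\ft$, and suppose that all $Q^{(i)}_k(a)$ and
$Q^{(i)}_{k+1}(a)$ are positive. Then $\partial_Xy_k=J_k$. Consequently, for each
$j\in I$,
\begin{equation}\label{master}
 \partial_Xx_j(k)=z_j(k)\Bigl(\sum_{\mu_j\ne0}
   \bigl(k\mu_j+\ell(\mu)_j\bigr)M_\mu(k)+x_j(k)S_j(z(k))\Bigr).
\end{equation}
\end{theorem}

\begin{proof}
First let $a$ lie in the open dominant chamber and let $k\ge0$ be an integer.
Both $\partial_Xy_k$ and $J_k$ vanish at $k=0$ and satisfy \eqref{linear} for
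$k\ge1$. By \eqref{asymptotic}, $z_i(k)\to0$ and $M_\mu(k)\to e^{\ip\mu a}$, so
both sequences are $kX(a)+o(k)$. The coefficients $z_i/x_i$ in \eqref{linear}
are positive. Lemma~\ref{convex} shows that the difference is zero.

The coordinates of $J_k$ are Laurent polynomials in the $Q^{(i)}_k$ and
$Q^{(i)}_{k+1}$, with coefficients affine in $k$. After clearing denominators,
the identity equates two exponential polynomials in $k$. It holds at the
nonnegative integers, and hence for all real $k$. Analyticity extends it to all
$a$. Pairing with $\alpha_j$ and using \eqref{Rfactor} gives \eqref{master}.
\end{proof}

For $SL_2$, with $a=s\alpha$, one has $Q_k=\sinh((k+1)s)/\sinh s$. The theorem
then amounts to $2\sinh s\;\partial_sQ_k=kQ_{k+1}-(k+2)Q_{k-1}$.

\section{Positivity at real level}\label{possec}

The terms of \eqref{master} with $\mu_j<0$ contain the factor $x_j$, as does the
last term. At a zero of $x_j$ only the terms with $\mu_j>0$ survive. By
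Lemma~\ref{shifts}(1), their coefficients are at least $k$ when $k\ge0$.

\begin{proof}[Proof of Theorem~\ref{reallevel}(1)]
Existence and uniqueness of the interpolation were proved in
Proposition~\ref{characters}. Fix a nonempty sublevel set
$K=\{a:\chi(a)\le C\}$. It is compact, and the flow of $-X$ preserves it.

Suppose that $Q^{(i)}_{k-1}(a)\le0$ for some $k>0$, $i\in I$ and $a\in K$. By
Lemma~\ref{large} and compactness there is a largest such $k$; fix it. Then all
$Q^{(i)}_k$ and $Q^{(i)}_{k+1}$ are positive on $K$, and all $Q^{(i)}_{k-1}$ are
nonnegative there. By \eqref{xQ}, every $x_i(k)$ is nonnegative on $K$, and for
some $a_0\in K$ the set
\[
 Z=\{i\in I:x_i(k)=0\text{ at }a_0\}
\]
is nonempty.

Let $\beta$ be the highest root of the subsystem spanned by one connected
component of $Z$. Then $\beta_i\ge0$ for all $i\in Z$, so $M_\beta(k)>0$ at
$a_0$. Choose $j\in Z$ with $\beta_j>0$. At $a_0$ all $M_\mu(k)$ are nonnegative
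and $z_j(k)=1$, so \eqref{master} gives
\[
 \partial_Xx_j(k)=\sum_{\mu_j>0}\bigl(k\mu_j+\ell(\mu)_j\bigr)M_\mu(k)
 \ge kM_\beta(k)>0.
\]
Following the flow of $-X$ from $a_0$ for a short time, we reach a point of $K$
at which $x_j(k)<0$. This is a contradiction. The sets $K$ exhaust $\ft$, which
proves the assertion.
\end{proof}

From now on $y_k$ is defined for all $k>-1$, and $0<x_i(k)<1$ for $k>0$.

\begin{proof}[Proof of Theorem~\ref{reallevel}(2)]
Put
\begin{equation}\label{cdef}
 c_j(a)=\partial_kx_j(k)\big|_{k=0}
       =Q^{(j)}_1(a)\;\partial_kQ^{(j)}_k(a)\big|_{k=-1}.
\end{equation}
By part (1), $c_j\ge0$ on $\ft$. Suppose that some $c_j$ vanishes at a point
$a_0$. Among the nodes with this property, choose $j$ closest to the set
$\{i:\theta_i>0\}$.

The point $a_0$ is a minimum of $c_j$, so $\partial_Xc_j(a_0)=0$. Differentiate
\eqref{master} in $k$ at $k=0$ and $a=a_0$. The terms containing $x_j$ have zero
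derivative. Each of the other terms
\begin{equation}\label{surviving}
 \bigl(k\mu_j+\ell(\mu)_j\bigr)M_\mu(k),\qquad\mu_j>0,
\end{equation}
vanishes at $k=0$ and is nonnegative for $k>0$. Their derivatives sum to zero,
so each derivative is zero.

If $\theta_j>0$, the term $\mu=\theta$ has derivative $\theta_jM_\theta(0)>0$,
a contradiction. Otherwise take a shortest path $j_1,\ldots,j_p,j$ that starts
at a node with $\theta_{j_1}>0$. Then $\theta_{j_1}=1$, and $\theta$ is
orthogonal to the other simple roots on the path. The root
\[
 \mu=s_{j_p}\cdots s_{j_1}\theta=\theta-\alpha_{j_1}-\cdots-\alpha_{j_p}
\]
has $\mu_j=1$, and its only negative coordinate is $\mu_{j_p}=-1$.
Lemma~\ref{shifts}(2) gives $\ell(\mu)=-\sum_qq\,\alpha_{j_q}$, so
$\ell(\mu)_j=p$. The derivative of \eqref{surviving} is therefore a positive
multiple of $c_{j_p}(a_0)$. Hence $c_{j_p}(a_0)=0$, contrary to the choice of
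$j$. Thus every $c_j$ is positive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{reallevel}(3)]
Let $a=L\rho$. Summing \eqref{motion} twice and using \eqref{asymptotic} gives
\begin{equation}\label{summed}
 y_k=ka+\zeta(a)+\sum_{n\ge1}n\sum_i\log x_i(k+n)\;\alpha_i\qquad(k>-1).
\end{equation}
By Proposition~\ref{characters}, $y_1=a+o(1)$ as $L\to\infty$. By
\eqref{motion}, the coordinates of $y_{n+1}-y_n$ in the basis of simple roots
decrease, from those of $y_1$ at $n=0$ to those of $a$ in the limit. Hence
$y_n=n(a+o(1))$ uniformly in the integer $n\ge1$, and $z_i(n)\le e^{-n(L-1)}$
for large $L$. Formula \eqref{summed} at $k=0$ now gives $\zeta(a)=o(1)$.

Fix $k\in(-1,0)$. We claim that, for large $L$,
\[
 |y_{k+n}-(k+n)a|\le1\qquad(n\in\mathbb Z_{\ge0}).
\]
This holds for large $n$ by \eqref{asymptotic}. If it holds for all $n'>n$,
then $z_i(k+n')\le e^{2-(k+n')L}$ for these $n'$. Since $k+1>0$, the series in
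\eqref{summed} at $k+n$ is then $o(1)$ as $L\to\infty$, uniformly in $n$. The
claim follows by downward induction.

Taking $n=0$ gives $\ip{\alpha_i}{y_k}\le kL+2<0$ for large $L$. Thus $x_i(k)<0$,
and $Q^{(i)}_{k-1}(a)<0$ by \eqref{xQ}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{consequences}]
For $a=0$ the element $b$ is unipotent, so $Q^{(i)}_k(0)$ is a polynomial in
$k$. It equals $\dim H^0(X_i,\mathcal L^k)$ at the nonnegative integers, and so
it is the Hilbert polynomial. Part (1) follows from Theorem~\ref{reallevel}.

For part (2), let $a$ lie in the open dominant chamber and let $\xi\in\ft$. Put
$\dot y_k=\partial_ky_k$, and let $\eta_k$ be the derivative of $y_k$ in the
direction $\xi$. Both satisfy \eqref{linear} for $k\ge1$, and its right side is
a symmetric operator. Hence
\[
 \ip{\dot y_n}{\eta_{n+1}}-\ip{\dot y_{n+1}}{\eta_n}
\]
is independent of the integer $n\ge0$. By \eqref{asymptotic} its limit is
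$\ip a\xi$. Since $\eta_0=0$ and $\ip{\alpha_i}{\dot y_0}=c_i(a)$, its value at
$n=0$ is $\sum_ic_i(a)\ip{\nabla\log Q^{(i)}_1(a)}\xi$. This gives the identity,
with the positive functions \eqref{cdef}. Analyticity extends it to $\ft$.
\end{proof}

\section{Real powers and the critical endpoint}\label{powersec}

We now allow all types. If $G$ is not simply laced, it is the fixed group of a
pinned automorphism of a simply laced group $\tilde G$. The pairs are
\[
 B_l\subset D_{l+1},\qquad C_l\subset A_{2l-1},\qquad
 F_4\subset E_6,\qquad G_2\subset D_4.
\]
Each $E_i(s)$ or $F_i(s)$ is the product of the corresponding commuting
generators of $\tilde G$ over an orbit of nodes. Reduced words of $W$ expand to
reduced words of the larger Weyl group, and this carries $w_0$ to the longest
element and Coxeter elements to Coxeter elements \cite[Section 1]{L}. Thus each
cell of $G_{\ge0}$ lies in the corresponding cell of $\tilde G_{\ge0}$. In
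particular
\begin{equation}\label{fold}
 G_{\ge0}\cap\tilde G_{>0}=G_{>0}.
\end{equation}
A basic oscillatory element of $G$ is therefore basic oscillatory in $\tilde G$,
with the same $r(g)$.

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose first that $G$ is simply laced, and let $g\in G^{u,v}_{>0}$. Apply
Lemma~\ref{reduction} to $g$ and to $g^T\in G^{v^{-1},u^{-1}}_{>0}$. Each corner
minor of $g^t$ is a positive multiple of a function $Q^{(i)}_{t-m}(a)$, where
$m$ is $m_i(v)$ or $m_i(u^{-1})$. At a nonnegative integer $t$ this function is
positive exactly when $t\ge m$. Hence
\begin{equation}\label{rformula}
 r(g)=\max_i\max\{m_i(v),m_i(u^{-1})\}.
\end{equation}
By Theorem~\ref{reallevel}(1), all corner minors of $g^t$ are positive for
$t>r(g)-1$. This interval contains $r(g)$, so Lemma~\ref{path} gives
$g^t\in G_{>0}$ throughout. By Theorem~\ref{reallevel}(2), a corner minor with
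$m=r(g)$ changes sign at $t=r(g)-1$. It is negative just below that point, and
there $g^t\notin G_{\ge0}$.

In the remaining types, the path $g^t$, $t>r(g)-1$, lies in
$G\cap\tilde G_{>0}$. The set of its parameters with $g^t\in G_{>0}$ is nonempty
and open. It is closed by \eqref{fold}, and so it is the whole interval. The
second assertion follows from $G_{\ge0}\subseteq\tilde G_{\ge0}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{sets}]
Let $S$ be the set of $t$ such that $g^t\in G_{\ge0}$ for all
$g\in G^{u,v}_{>0}$. It contains $\mathbb Z_{\ge0}$ and satisfies
$S+1\subseteq S$. It contains $[r-1,\infty)$, by Theorem~\ref{main} and because
$G_{\ge0}$ is closed.

Let $r-2<t<r-1$, and work in $\tilde G$ if $G$ is not simply laced. By
\eqref{rformula} and transposition we may assume that $r=m_i(v)$ for some $i$.
Take $c=v$ and $b=b(L\rho)$. For large $L$, Theorem~\ref{reallevel}(3) gives
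$\Delta_i(b^t)<0$. The element $b$ lies in $G$, since $\rho$ is fixed by diagram
automorphisms. It is the limit of elements $nb\in G^{u,v}_{>0}$, with
$n\in U_u^-$ tending to the identity. By continuity $t\notin S$. As
$S+1\subseteq S$, no noninteger below $r-1$ belongs to $S$.

If $S$ contained a negative integer, it would contain $-1$. Then
$1=gg^{-1}$ would lie in a cell other than $\exp(\ft)$, which is false. This
determines $S$. An integer $0\le t\le r-1$ does not give a totally positive
power, so the second assertion follows from the first and Theorem~\ref{main}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{whole}]
Take a basic cell on which $r(g)=m(G)$. For $m(G)-2<t<m(G)-1$,
Corollary~\ref{sets} gives an element $g$ of this cell with
$g^t\notin G_{\ge0}$. The same holds for nearby elements of $G_{>0}$. This is
the lower bound.

For the upper bound we count zeros, as Johnson and Walch \cite{JW} did for
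matrices. Let $g\in G_{>0}$ and $t>1$, and suppose that $g^t\notin G_{>0}$. Then
$g^{t-n}\notin G_{>0}$ for all integers $n\ge0$. Positive integer powers of $g$
are totally positive. By Lemma~\ref{path}, each interval $(n,n+1)$ with
$1\le n\le\lfloor t\rfloor$ therefore contains a zero of a corner minor of
$g^s$. As a function of $s$, each of the two corner minors of node $i$ is a
nonzero combination of at most $N_i$ real exponentials. It has fewer than $N_i$
zeros. Hence $\lfloor t\rfloor\le2\sum_i(N_i-1)$, and $t<2\sum_iN_i$.
\end{proof}

\section*{Concluding remarks}\addcontentsline{toc}{section}{Concluding remarks}

Theorem~\ref{main} does not extend to all oscillatory elements with their own
exponents $r(g)$. Totally positive elements have $r(g)=1$, yet those near a
basic cell inherit its failures at noninteger powers. What can be expected is
that the basic cells are the worst case, as they are for integer powers. In
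type $A$ this is the theorem of Xie \cite{X}. Our proof does not reach the
larger cells, because their corner minors no longer satisfy the $Q$-system with
one step for each power of $g$.

\begin{conjecture}
For every split simple group $G$, every oscillatory $g\in G_{\ge0}$ and every
real $t>m(G)-1$, the element $g^t$ is totally positive. In particular
$\gamma(G)=m(G)-1$.
\end{conjecture}

\end{document}
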